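# A short proof of the Braverman–Etingof–Finkelberg theorem on cyclotomic Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman, Etingof and Finkelberg identified the partially spherical rational Cherednik algebra of $G(l,1,N)$ with an explicit subalgebra of the degenerate double affine Hecke algebra (DAHA). We prove this for all parameter values by summing one geometric series and comparing leading monomials. The same monomials yield their other three descriptions of the algebra: by relations, by invariant function spaces, and by Borel–Moore homology. In the function-space description we remove their genericity assumption on $k$.

## 1. The theorem

Fix $N,l\ge1$ and $\zeta=e^{2\pi i/l}$. Put $R=\mathbb C[\hbar,k,c_0,\dots,c_{l-1}]$ and
$$c(t)=\sum_{j=0}^{l-1}c_jt^j,\qquad z_i=\frac{(l-i)\hbar+c(\zeta^i)}{l}\quad(1\le i\le l),\qquad Q(t)=\prod_{i=1}^l(t-z_i).$$
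Then also $R=\mathbb C[\hbar,k,z_1,\dots,z_l]$. Write $s_{ij}\in S_N$ for the transpositions, with $s_i=s_{i,i+1}$ and $s_{ii}=1$.

**The Cherednik algebra.** Let $\Gamma=(\mathbb Z/l)^N$ have generators $\sigma_i$ acting by $x_j\mapsto\zeta^{\delta_{ij}}x_j$, and let $W=S_N\ltimes\Gamma$. The cyclotomic rational Cherednik algebra $\mathbb H$ is the $R$-algebra of operators on $R[x_1^{\pm1},\dots,x_N^{\pm1}]$ generated by $W$, the $x_i$, and
$$\xi_i=\hbar\frac{\partial}{\partial x_i}-\frac1{x_i}c(\sigma_i)-k\sum_{j\ne i}\sum_{m=0}^{l-1}\frac{1}{x_i-\zeta^mx_j}\bigl(1-s_{ij}\sigma_i^m\sigma_j^{-m}\bigr).$$
Its partially spherical subalgebra is $B=\mathbf p\mathbb H\mathbf p$, where $\mathbf p$ is the symmetrizer of $\Gamma$.

**The degenerate DAHA.** We identify the degenerate DAHA $H$ over $R$ with its image in Cherednik's faithful representation on $\mathbf P=R[X_1^{\pm1},\dots,X_N^{\pm1}]$. It is generated by $S_N$, the $X_i^{\pm1}$, and the commuting operators
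$$y_i=\hbar X_i\frac{\partial}{\partial X_i}-k\sum_{j\ne i}\frac{X_i}{X_i-X_j}(1-s_{ij})-k\sum_{j<i}s_{ij}.$$
Put $\pi=X_1s_1\cdots s_{N-1}$. The *degenerate cyclotomic DAHA* $A\subset H$ is generated by $S_N$, the $y_i$, $\pi$ and $\pi^{-1}Q(y_1)$. Since $s_iy_i=y_{i+1}s_i+k$, it is also generated by
$$S_N,\qquad X_1,\qquad y_1,\qquad D_1:=X_1^{-1}Q(y_1).$$
For a commutative $R$-algebra $K$, let $A(K)\subset H\otimes_RK$ be the $K$-subalgebra with these generators. Taking $K=\mathbb C$ gives the algebra with numerical parameters.

**Degrees.** Give $x_i,\xi_i,X_i,y_i$ the bidegrees $(\frac1l,0),(-\frac1l,1),(1,0),(0,1)$. Parameters have bidegree $(0,1)$ and elements of $W$ have bidegree $(0,0)$. Filter $\mathbb H$ by degree in the $\xi_i$, and $H$ by degree in the $y_i$. Subalgebras carry the induced filtrations. The standard PBW theorems [DO, EG, Ch] say that the $\xi_i$ commute and that
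$$\operatorname{gr}\mathbb H=R[x,\xi]\rtimes W,\qquad \operatorname{gr}H=R[X^{\pm1},y]\rtimes S_N. \tag{1}$$
Here $S_N$ permutes the variables and $\sigma_i$ scales $\xi_i$ by $\zeta^{-1}$.

**Theorem 1** ([BEF, Theorems 2.18 and 2.19]). *Put $X_i=x_i^l$, so that $\mathbf P=\mathbf pR[x^{\pm1}]$.*

1. *Restriction of operators to $\mathbf P$ is an isomorphism of bigraded algebras $\theta:B\to A$.*
2. *$A$ is a free bigraded $R$-module, and $A\otimes_RK\to A(K)$ is an isomorphism for every $K$.*
3. *For every $K$, $\theta$ induces an isomorphism $B\otimes_RK\to A(K)$ that identifies the first gradings and the filtrations. In particular this holds for all complex values of $z,\hbar,k$.*

### Previous proofs

An embedding $B\to H$ was constructed by Suzuki [S] for $l=1$ and by Oblomkov [O] in general. Kodera and Nakajima [KN] combined it with calculations of difference operators to identify the spherical subalgebra with a quantized Coulomb branch.

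Braverman, Etingof and Finkelberg [BEF] first characterize $A$ and $B$ by invariant function spaces at generic parameters. This uses formal completions, Cherednik algebras on varieties, and a deformation from $k=0$. They then pass to all parameters. Their geometric description of $A$ further uses the computation of the spherical Coulomb branch and a Morita argument.

The most direct earlier route that I know is Webster's [W]. He establishes a new presentation of the whole algebra $\mathbb H$, adapted to the Dunkl–Opdam subalgebra, and a representation by difference operators. From these he identifies $B$ with the Iwahori Coulomb branch algebra [W, Lemma 4.2]. For recent general results on such convolution algebras, see [CCCL, Cr].

### What is new

Section 2 is a complete proof of Theorem 1 from the definitions and (1). It uses no generic parameters, completions, auxiliary presentation or second representation, and it checks no relations. The map is Oblomkov's, and sums over roots of unity like the one below appear in [DO, §3]. The simplification is to evaluate $\xi_1^l$ one factor at a time on $\mathbf P$, and then to read off the image and all specializations from leading monomials.

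Sections 3–5 prove the other three descriptions in [BEF].

- The presentation follows by the usual straightening argument, as in [BEF].
- The function-space description is proved without genericity of $k$. This answers the question in the footnote to [BEF, Theorem 2.10].
- The geometric description is proved by counting cells, without the spherical case or a Morita argument.

Section 6 proves flatness of the formal $q$-deformation. The other results of [BEF] on the $q$-deformation, and its applications, are not treated. No result of [BEF], [KN], [O] or [W] is used.

## 2. Proof of Theorem 1

**Step 1: one identity.** For $f\in\mathbf P$ and $0\le a<l$, we claim that
$$x_1\xi_1\,(x_1^{-a}f)=l\,x_1^{-a}\,(y_1-z_{l-a})f. \tag{2}$$
The first two terms of $\xi_1$ contribute
$$x_1^{-a}\Bigl(l\hbar X_1\frac{\partial}{\partial X_1}-a\hbar-c(\zeta^{-a})\Bigr)f
=l\,x_1^{-a}\Bigl(\hbar X_1\frac{\partial}{\partial X_1}-z_{l-a}\Bigr)f.$$
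Fix $j\neq 1$ and put $u=x_j/x_1$. The reflection $s_{1j}\sigma_1^m\sigma_j^{-m}$ sends $x_1^{-a}f$ to $x_1^{-a}(\zeta^mu)^{-a}s_{1j}f$. For $0\le b<l$, expansion in powers of $u$ gives
$$\sum_{m=0}^{l-1}\frac{(\zeta^mu)^{-b}}{1-\zeta^mu}=\sum_{n\ge-b}\ \sum_{m=0}^{l-1}(\zeta^mu)^n=\frac{l}{1-u^l}=\frac{lX_1}{X_1-X_j}.$$
Use this with $b=0$ and $b=a$. The terms of $\xi_1$ indexed by $j$ then contribute
$$-kl\,x_1^{-a}\frac{X_1}{X_1-X_j}(1-s_{1j})f.$$
Adding the contributions proves (2).

Thus $\xi_1$ sends $x_1^{-a}f$ to $l\,x_1^{-a-1}(y_1-z_{l-a})f$. Apply this successively for $a=0,\dots,l-1$. As operators on $\mathbf P$, we obtain
$$x_1^l=X_1,\qquad x_1\xi_1=l(y_1-z_l),\qquad \xi_1^l=l^lD_1. \tag{3}$$

**Step 2: leading monomials.** For $\lambda\in\mathbb Z^N$ write $\lambda_i^\pm=\max(\pm\lambda_i,0)$. For $\lambda\in\mathbb Z^N$, $n\in\mathbb Z_{\ge0}^N$ and $w\in S_N$, put
$$e_{\lambda,n,w}=\Bigl(\prod_{i=1}^N(x_i^l)^{\lambda_i^+}(x_i\xi_i)^{n_i}(\xi_i^l)^{\lambda_i^-}\Bigr)w\,\mathbf p\in B.$$
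By (1), $\operatorname{gr}B=R[x,\xi]^\Gamma\rtimes S_N$. This has the basis $x^a\xi^bw$ with $a\equiv b\pmod l$, and the symbols of the $e_{\lambda,n,w}$ run through that basis exactly once. So the $e_{\lambda,n,w}$ form a bihomogeneous $R$-basis of $B$, compatible with the filtration.

By (3) and its $S_N$-conjugates, every $e_{\lambda,n,w}$ acts on $\mathbf P$ as an element of $A$, and every generator of $A$ comes from $B$. Hence $\theta:B\to A$ is a well-defined surjective homomorphism. It is bigraded because (3) is homogeneous.

By (3) again, the images of $x_i^l\mathbf p$, $x_i\xi_i\mathbf p$ and $\xi_i^l\mathbf p$ have symbols $X_i$, $ly_i$ and $l^lX_i^{-1}y_i^l$. Therefore $\theta(e_{\lambda,n,w})$ has the same filtration degree as $e_{\lambda,n,w}$, and its symbol is a power of $l$ times
$$X^\lambda\,y^{\,n+l\lambda^-}\,w. \tag{4}$$
These are distinct members of the monomial basis of $\operatorname{gr}H$, so they remain linearly independent after any base change $R\to K$.

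Consequently $B\otimes_RK\to H\otimes_RK$ is injective on associated graded algebras. It is therefore a filtered isomorphism onto its image, which is $A(K)$. This proves part 3. The case $K=R$ gives part 1 and the freeness of $A$. Finally, $A\otimes_RK\cong B\otimes_RK\cong A(K)$. ∎

The proof also shows that **the monomials (4) form a basis of $\operatorname{gr}A(K)$.** They are exactly the $X^\lambda y^bw$ with $b_i\ge\max(0,-l\lambda_i)$ for all $i$.

## 3. Generators and relations

Put $D_i=s_{1i}D_1s_{1i}$, $\gamma_1=\hbar-k\sum_{j>1}s_{1j}$, and $\gamma_j=ks_{1j}$ for $j>1$.

**Theorem 2** ([BEF, Proposition 2.24]). *$A$ is generated by $R[S_N]$ and the $X_i,y_i,D_i$, with the following defining relations.*

- *Each of the families $(X_i)$, $(y_i)$, $(D_i)$ is commutative. Conjugation by $S_N$ permutes the $X_i$ and permutes the $D_i$.*
- *$s_iy_i=y_{i+1}s_i+k$, and $s_iy_j=y_js_i$ for $j\ne i,i+1$.*
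- *$X_1D_1=Q(y_1)$.*
- *For all $j$, we have $[y_j,X_1]=X_1\gamma_j$, $\ [y_j,D_1]=-\gamma_jD_1$, and*
$$[D_1,X_j]=\sum_{r=1}^l\ \prod_{i<r}(y_1+\gamma_1-z_i)\cdot\gamma_j\cdot\prod_{i>r}(y_1-z_i).$$

*Proof.* The relations not involving $D_i$ are standard relations of $H$, as is $[y_1,X_j]=X_1\gamma_j$. By (3), $D_i=l^{-l}\theta(\xi_i^l\mathbf p)$, so the $D_i$ commute and are permuted by $S_N$. The remaining relations follow from $D_1=X_1^{-1}Q(y_1)$, the Leibniz rule, and $X_1^{-1}y_1X_1=y_1+\gamma_1$.

Let $\tilde A$ be the algebra with this presentation. Filter it by $\deg X_i=\deg w=0$, $\deg y_i=1$ and $\deg D_i=l$. In $\operatorname{gr}\tilde A$, all the $X_i,y_i,D_i$ commute, $S_N$ permutes each family, and $X_iD_i=y_i^l$. So $\operatorname{gr}\tilde A$ is spanned by the elements $X^{\lambda^+}y^nD^{\lambda^-}w$. These map to the basis (4), so $\tilde A\to A$ is an isomorphism. ∎

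## 4. Invariant function spaces

In this section $\hbar=1$, the parameters $k,z_i$ are complex numbers, and $A,H,\mathbf P$ denote the specializations.

Let $U\subset\mathbb C^N$ be the complement of the hyperplanes $X_i=0$ and $X_i=X_j$. Let $\mathcal E=\mathcal D(U)\rtimes S_N$, filtered by order. Then $H\subset\mathcal E$, and $y_i$ has the same symbol as $X_i\partial/\partial X_i$. Put
$$\mathbf P_+=\mathbb C[X_1,\dots,X_N],\qquad \phi_m=(X_1\cdots X_N)^{z_m},\qquad \delta=|\Delta|^{2k}\operatorname{sign}\Delta,$$
where $\Delta=\prod_{i<j}(X_i-X_j)$. We regard $\phi_m$ and $\delta$ as functions on the positive real points of $U$.

**Theorem 3.** *Suppose that $z_i-z_j\notin\mathbb Z$ for $i\ne j$.*

(a) *For every $k$, $A$ consists of the elements of $H$ preserving all the spaces $\phi_m\mathbf P_+$.*

(b) *For $k\notin\frac12+\mathbb Z$, $A$ consists of the elements of $\mathcal E$ preserving $\mathbf P$, $\delta\mathbf P$ and all the $\phi_m\mathbf P_+$.*

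This is proved in [BEF, Theorem 2.10] for $k$ outside an unspecified countable set. The root counts below are those of the rank-one case in [BEF]. Applying them to principal symbols removes the deformation argument.

*Proof.* For $f\in\mathbf P_+$ we have $(y_1-z_m)(\phi_mf)=\phi_m\,y_1f\in X_1\phi_m\mathbf P_+$. So $y_1$ and $D_1$ preserve $\phi_m\mathbf P_+$. Also, $\delta^{-1}y_1\delta$ is $y_1$ with $k$ replaced by $-k$. Hence $A$ preserves all the listed spaces.

Conversely, let $L=\sum_wL_ww$ have order at most $d$ and satisfy the conditions of (a) or (b). Let $f_w\in\mathbb C[U][y]$ be the degree $d$ symbol of $L_w$. It suffices to show that $\sum_w f_ww$ lies in the span of (4). We can then subtract an element of $A$ and induct on $d$.

*Localization.* Consider either of the following cases, the second only for (b):

- $t=X_i$, $\ G=\{1\}$, and $\phi\in\{\phi_1,\dots,\phi_l\}$;
- $t=X_i-X_j$, $\ G=\{1,s_{ij}\}$, and $\phi\in\{1,\delta\}$.

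Choose a point $o$ on $t=0$ and on none of the other hyperplanes. Its stabilizer is $G$. Let $\hat{\mathcal O}$ be the completed local ring at $o$. We claim that, for every $w$,
$$\sum_{g\in G}L_{gw}\,g\quad\text{preserves}\quad\phi\hat{\mathcal O}\subset\phi\hat{\mathcal O}[t^{-1}]. \tag{5}$$

Replacing $L$ by $Lw^{-1}$, we may assume $w=1$. Given $h\in\hat{\mathcal O}$, the Chinese remainder theorem provides polynomials $h_r$ tending adically to $h$ at $o$ and to $0$ at the other points of $S_No$. The elements $\phi^{-1}L(\phi h_r)$ lie in $\hat{\mathcal O}$. For a fixed large $e$, they converge in $t^{-e}\hat{\mathcal O}$ to $\phi^{-1}\sum_{g\in G}L_g\,g(\phi h)$. Since $\hat{\mathcal O}$ is closed in $t^{-e}\hat{\mathcal O}$, this proves (5).

Up to a $G$-invariant unit of $\hat{\mathcal O}$, the function $\phi_m$ is the formal power $t^{z_m}$. Likewise $\delta$ is the formal power $t^{2k}$, declared odd under $s_{ij}$.

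*Counting roots.* Complete $t$ to linear coordinates $(t,u)$ with $u$ invariant under $G$. In the first case take for $u$ the other $X_j$. A differential operator $M$ on $U$ has a Laurent expansion
$$M=\sum_rt^rg_r(t\partial_t),$$
where each $g_r$ is a polynomial whose coefficients are differential operators in $u$. Suppose that $M$ maps $t^{\nu+n}\mathbb C[u]$ into $t^\nu\hat{\mathcal O}$, with $0\le n<q$. Then $g_{-q}(\nu+n)=0$. Moreover, if $g_{-q}$ has $a$ distinct complex roots, then the symbol of $g_{-q}(t\partial_t)$ is divisible by the $a$-th power of the symbol of $t\partial_t$.

Take first $t=X_i-X_j$ and $M=L_w\pm L_{s_{ij}w}$. This is how the operator (5) acts on functions of parity $\pm$. For each $n$, exactly one of $t^n$ and $t^{2k+n}$ has that parity. So, for $0\le n<q$, the polynomial $g_{-q}$ vanishes at $n$ when $n$ has one parity and at $2k+n$ when it has the other. These $q$ roots are distinct because $2k$ is not an odd integer. The symbol of $t\partial_t$ is divisible by $t$, so $f_w\pm f_{s_{ij}w}$ has no pole along $t=0$. Thus $f_w\in\mathbb C[X^{\pm1},y]$ in case (b). In case (a) this holds by (1).

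Now take $t=X_i$ and $M=L_w$. By (5), $g_{-q}$ has the $lq$ distinct roots $z_m+n$, where $1\le m\le l$ and $0\le n<q$. So the coefficient of $X_i^{-q}$ in $f_w$ is divisible by $y_i^{lq}$. This holds for all $i$ and all $q>0$, so $f_ww$ lies in the span of (4). ∎

## 5. Borel–Moore homology

We return to the base ring $R$. Let $\mathcal O=\mathbb C[[\varpi]]$ and $\mathcal K=\mathbb C((\varpi))$. The affine flag variety $\mathcal F$ parametrizes chains $M$ of lattices $M_i\supset M_{i+1}$ in $\mathcal K^N$, with one-dimensional quotients and $M_{i+N}=\varpi M_i$. Let $\Lambda$ be the standard chain, with $\Lambda_0=\mathcal O^N$.

Let $\mathcal T\to\mathcal F$ be the bundle with fibre
$$\mathcal T_M=\mathfrak n_M\oplus M_0^{\oplus l},\qquad \mathfrak n_M=\{b\in\mathfrak{gl}_N(\mathcal K):bM_i\subset M_{i+1}\text{ for all }i\}.$$
The variety of triples $\mathcal R\subset\mathcal T$ has fibres $\mathcal T_M\cap\mathcal T_\Lambda$. It is acted on by the Iwahori group stabilizing $\Lambda$, by loop rotation, and by the torus scaling the $l+1$ summands of $\mathcal T_M$. Let $\mathcal H$ be its equivariant Borel–Moore homology, with the convolution product of [BFN].

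We identify the equivariant cohomology of a point with $S=R[y_1,\dots,y_N]$ as follows. The line $\Lambda_{i-1}/\Lambda_i$ has weight $y_i$, the variable $\varpi$ has weight $-\hbar$, and the scalings have weights $-k,-z_1,\dots,-z_l$. These coordinates differ from those of [BEF] by a linear substitution.

We use two general facts about this construction. See [BFN, §§2, 5], and [CCCL, §2.1] for the Iwahori version.

**(F1)** Over each Schubert cell $Z$, the space $\mathcal R$ is a subbundle of $\mathcal T$ of finite corank. The closures of these bundles form an $S$-basis of $\mathcal H$. The algebra $\mathcal H$ is bigraded, and a subbundle $\mathcal V$ over a variety $Z$ gives a class of bidegree
$$(\text{virtual codimension of }M_0\text{ in }\Lambda_0,\ \ \operatorname{corank}\mathcal V-\dim Z).$$

**(F2)** Pushforward to $\mathcal T$ followed by pullback to the zero section embeds $\mathcal H$ in the affine nil-Hecke algebra. Hence $\mathcal H$ acts faithfully on $S$, with $S\subset\mathcal H$ acting by multiplication. Let $Z\subset\mathcal F$ be smooth, projective and invariant, and let $\mathcal V\subset\mathcal R|_Z$ be an invariant subbundle of finite corank in $\mathcal T|_Z$. Then $[\mathcal V]$ acts by
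$$f\mapsto\int_Z e(\mathcal T/\mathcal V)\,f(m_1,\dots,m_N),\qquad m_i=c_1(M_{i-1}/M_i).$$

The algebra $H$ also acts faithfully on $S$, by Cherednik's difference representation [Ch, §1.6]. The $y_i$ act by multiplication, and
$$\pi f=f(y_2,\dots,y_N,y_1-\hbar),\qquad s_if=f^{s_i}+k\,\mathsf d_if,\qquad \mathsf d_if=\frac{f-f^{s_i}}{y_i-y_{i+1}}. \tag{6}$$
Here $f^{s_i}$ is $f$ with $y_i$ and $y_{i+1}$ interchanged.

**Theorem 4** ([BEF, Theorem 4.2], [W, Lemma 4.2]). *$A=\mathcal H$ as bigraded algebras of operators on $S$.*

*Proof.* We apply (F2) three times.

- Let $Z$ be the point $M_\bullet=\Lambda_{\bullet+1}$. Here $\mathcal R_M=\mathcal T_M$, and this fibre acts by $\pi$.
- Let $Z$ be the point $M_\bullet=\Lambda_{\bullet-1}$. Here $\mathcal T_M/\mathcal R_M=(M_0/M_1)^{\oplus l}$ has Euler class $Q(m_1)$. So $\mathcal R_M$ acts by $\pi^{-1}Q(y_1)$.
- For $1\le i<N$, let $Z\cong\mathbb P^1$ be defined by $M_j=\Lambda_j$ for $j\not\equiv i \pmod N$. Define $\mathcal V\subset\mathcal T|_Z$ by $bM_{i-1}\subset M_{i+1}$. Then $\mathcal V\subset\mathcal R$, and $\mathcal T/\mathcal V=\operatorname{Hom}(M_{i-1}/M_i,M_i/M_{i+1})$ has Euler class $m_{i+1}-m_i-k$. The tangent bundle of $Z$ has Euler class $m_i-m_{i+1}$. So $[\mathcal V]$ acts by
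$$f\mapsto\mathsf d_i\bigl((y_{i+1}-y_i-k)f\bigr)=-(1+s_i)f.$$

These classes have bidegrees $(1,0)$, $(-1,l)$ and $(0,0)$. Thus $A\subset\mathcal H$ as bigraded algebras.

It remains to count. The cells are indexed by $(\lambda,w)\in\mathbb Z^N\times S_N$, and the torus-fixed point $M$ of such a cell has $M_0=\bigoplus_i\varpi^{\lambda_i}\mathcal O$. The corank of $\mathcal R$ on this cell is
$$\dim\frac{\mathfrak n_M}{\mathfrak n_M\cap\mathfrak n_\Lambda}+l\dim\frac{M_0}{M_0\cap\Lambda_0}.$$
The first term is the length of the corresponding affine permutation, which is the dimension of the cell. The second term is $l\sum_i\lambda_i^-$.

Multiply the cell classes by the monomials $y^n$. By (F1), this gives an $R$-basis of $\mathcal H$ indexed by $(\lambda,n,w)$, with bidegrees
$$\Bigl(\sum_i\lambda_i,\ \sum_i(n_i+l\lambda_i^-)\Bigr).$$
These are the bidegrees of the basis $\theta(e_{\lambda,n,w})$ of $A$. Each bigraded component is finite-dimensional over $\mathbb C$: the second degree bounds $n$, $\lambda^-$ and the degree in the parameters, and the first then bounds $\lambda^+$. Hence $A=\mathcal H$. ∎

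## 6. The formal $q$-deformation

Let $K=R$, or let $K=\mathbb C$ with any parameter values. The formal DAHA $\widehat H_K$ is Cherednik's DAHA with $q=e^{\varepsilon\hbar}$, $\mathbf t=e^{-\varepsilon k/2}$ and $Y_i=e^{\varepsilon y_i}$. It is $\varepsilon$-adically complete and is topologically generated by $T_i,y_i,\pi^{\pm1}$. Modulo $\varepsilon$ it is $H\otimes_RK$, with $T_i$ reducing to $s_i$ [Ch].

The *formal cyclotomic DAHA* $\widehat A_K$ is the closed subalgebra generated by the $T_i$, the $y_i$, $\pi$, and
$$\widehat\pi_-=\pi^{-1}\prod_{m=1}^l\frac{e^{\varepsilon y_1}-e^{\varepsilon z_m}}{\varepsilon}.$$

**Theorem 5.** *$\widehat A_K\cong A(K)[[\varepsilon]]$. In particular, $\widehat A_K$ is a flat deformation of $A(K)\cong B\otimes_RK$, as asserted in [BEF, Theorem 3.8].*

*Proof.* We use the isomorphism of Lusztig [L] and Cherednik [Ch], whose construction is as follows. In the standard Demazure–Lusztig representation of $\widehat H_R$ on $S[[\varepsilon]]$, the elements $y_i$ and $\pi$ act as in (6), and
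$$T_if=\mathbf tf+\frac{\mathbf tY_i-\mathbf t^{-1}Y_{i+1}}{Y_i-Y_{i+1}}\,(f^{s_i}-f).$$
Put $\alpha=y_i-y_{i+1}$ and $\rho(v)=\sinh(\varepsilon v/2)/(\varepsilon v/2)$. By (6), $(s_i-1)f=\frac{\alpha-k}{\alpha}(f^{s_i}-f)$. Therefore
$$T_i=\mathbf t+\frac{\rho(\alpha-k)}{\rho(\alpha)}\,(s_i-1).$$

Since $H[[\varepsilon]]$ acts faithfully on $S[[\varepsilon]]$, this formula defines a homomorphism $\widehat H_R\to H[[\varepsilon]]$ fixing $y_i$ and $\pi$. It specializes to $\widehat H_K\to(H\otimes_RK)[[\varepsilon]]$. This map is the identity modulo $\varepsilon$, both sides are complete, and the target has no $\varepsilon$-torsion. So it is an isomorphism.

The element $\widehat\pi_-$ is $\pi^{-1}Q(y_1)$ times an element of $1+\varepsilon K[y_1][[\varepsilon]]$. Hence the generators of $\widehat A_K$ map into $A(K)[[\varepsilon]]$ and reduce to generators of $A(K)$. They therefore generate $A(K)[[\varepsilon]]$ topologically. ∎
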